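\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\J}{J_{\pm}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\title{Sparse Sign Vectors and the\\Chromatic Numbers of Johnson-Type Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Johnson-type graph $\J(n,k,t)$ has as vertices the vectors in
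$\{-1,0,1\}^n$ with exactly $k$ nonzero entries; two vectors are adjacent
when their scalar product is $t$. We determine the order of growth of its
chromatic number for every fixed $k$ and every $t\le0$.

For $t=0$ and $k\ge4$ the order is $n\log n$. This confirms the prediction
of Cherkashin and Kiselev that linear growth, which holds for $k\le3$,
fails already at $k=4$. Our two bounds differ by a factor $O(k)$, and both
grow with $k$ at the exponential rate $2^k$. For $t=-s$ with $1\le s<k$,
the order is the logarithm of $n$ iterated $\lceil s/(k-s)\rceil$ times.
Cherkashin had obtained the three cases with $k\le3$.

For orthogonal vectors, we approximate each color class by two stars with
prescribed signs. We then show that too few such stars miss many vectors,
one for each monochromatic rectangle of an auxiliary coloring. For negative
products, we decompose the overlap of two supports into monotone paths,
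whose length determines the number of logarithms. The same decomposition
gives the chromatic order of Borsuk graphs on sparse real unit vectors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the vectors in $\{-1,0,1\}^n$ with $k$ nonzero entries are to
be colored so that no two of the same color have scalar product $t$.
All these vectors have the same length, so this forbids a single Euclidean
distance. Write $V(n,k)$ for the set of vectors and $\J(n,k,t)$ for the
resulting graph. Graphs of this kind give lower bounds for the chromatic
number of Euclidean space \cite{Rai}. They are signed versions of the
generalized Johnson graphs: the nonnegative vectors in $\J(n,k,0)$ induce
the Kneser graph, whose chromatic number is $n-2k+2$ for $n\ge2k$
\cite{Lovasz}. Our first result shows that signs raise this order by a
logarithmic factor. Throughout, $k$ is fixed, $\log$ has base two, and
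implicit constants may depend on $k$.

\begin{theorem}[Orthogonal vectors]\label{thm:zero}
For every $k\ge4$ and all sufficiently large $n$,
\[
 \frac{2^k}{576\,k}\;n\log n\;<\;\chi\bigl(\J(n,k,0)\bigr)
 \;\le\;n\,\bigl\lceil2^k\ln(2n)\bigr\rceil .
\]
In particular, $\chi(\J(n,k,0))=\Theta(n\log n)$.
\end{theorem}

Cherkashin and Kiselev determined the independence number of $\J(n,k,0)$
for large $n$ and raised the question of its chromatic number
\cite[Section~6]{CK}. They noted that it is linear in $n$ for $k\le3$,
and predicted that it is nonlinear already for $k=4$.
Theorem~\ref{thm:zero} proves this and identifies the order for every
$k\ge4$. The new part is the lower bound. The upper bound is the usual
random covering argument.

\paragraph{Negative scalar products.}
When $t<0$, vectors with disjoint supports are no longer adjacent, and
far fewer colors are needed. Cherkashin \cite{Cherkashin} proved that the
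chromatic number has order $\log n$ for $(k,t)=(2,-1)$ and $(3,-1)$, and
order $\log\log n$ for $(k,t)=(3,-2)$. We find the general rule. Put
$\log^{(0)}n=n$ and $\log^{(j+1)}n=\log(\log^{(j)}n)$.

\begin{theorem}[Negative products]\label{thm:negative}
Let $1\le s<k$ and $\ell=\lceil s/(k-s)\rceil$. Then
\[
             \chi\bigl(\J(n,k,-s)\bigr)=\Theta\bigl(\log^{(\ell)}n\bigr).
\]
\end{theorem}

Thus the number of logarithms depends only on the forbidden angle:
it is $\ell$ exactly when $(\ell-1)/\ell<s/k\le\ell/(\ell+1)$.
The graph $\J(n,k,-k)$ is a perfect matching, and there are no edges
when $t<-k$. Table~\ref{tab:orders} therefore accounts for all $t\le0$.
Our colorings exclude every product at most $t$, so the same orders hold
when adjacency is defined by $\ip vw\le t$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Product & Support size & Order of $\chi$ & Source\\
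\midrule
$0$ & $k\le3$ & $n$ & \cite{CK}\\
$-1$ & $k=2,3$ & $\log n$ & \cite{Cherkashin}\\
$-2$ & $k=3$ & $\log\log n$ & \cite{Cherkashin}\\
$0$ & every $k\ge4$ & $n\log n$ & \textbf{Theorem~\ref{thm:zero}}\\
$-s<0$ & every $k>s$ & $\log^{(\lceil s/(k-s)\rceil)}n$
   & \textbf{Theorem~\ref{thm:negative}}\\
\bottomrule
\end{tabular}
\caption{The growth of $\chi(\J(n,k,t))$ for fixed $k$ and $-k<t\le0$.}
\label{tab:orders}
\end{table}

\paragraph{The logarithm beyond the counting bound.}
Neither lower bound can be read off from an independence number.
Prescribe a sign for each coordinate. The vectors that obey these signs
have nonnegative products with each other, and they form a $2^{-k}$
fraction of $V(n,k)$. Those among them that use one given coordinate have
positive products, and form a $k2^{-k}/n$ fraction. Dividing the number of
vertices by the independence number therefore gives at most $2^k$ for
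$t<0$, and at most $2^kn/k$ for $t=0$.

To prove Theorem~\ref{thm:zero}, we first show that every color class
nearly lies in two families of the second kind. If there are few colors,
a typical coordinate is the center of few such families, and their signs
distinguish few pairs of other coordinates. The difficulty is that a
vector may be covered from any of its $k$ coordinates, so all $k$ must
fail together. We arrange this with two pairs of opposite entries. The
first pair is not distinguished by the families centered outside it,
and the second pair is not distinguished by the families centered in the
first. A count of monochromatic rectangles produces both pairs at once.
Their four entries explain the threshold $k=4$.

\paragraph{Real entries.}
For $0<\gamma<1$, let $B(n,k,\gamma)$ be the graph on the unit vectors of
$\R^n$ with at most $k$ nonzero entries, in which $v,w$ are adjacent when
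$\ip vw\le-\gamma$. It is the sparse part of a Borsuk graph. The proof of
Theorem~\ref{thm:negative} applies here too, with different thresholds.

\begin{theorem}[Sparse Borsuk graphs]\label{thm:real}
Fix $k\ge1$ and $0<\gamma<1$, and let $\ell$ be the least positive integer
with $\cos\frac{\pi}{\ell+2}\ge\gamma$. If $k>\ell$, then
$\chi(B(n,k,\gamma))=\Theta(\log^{(\ell)}n)$. If $k\le\ell$, the chromatic
number is bounded. The constants depend on $k$ and $\gamma$.
\end{theorem}

\paragraph{Related perspectives.}
Iterated logarithms arise from the shift graphs of Erd\H os and Hajnal
\cite{EH}. Avart, Kay, Reiher, and R\"odl \cite{AKRR} determined the
chromatic order of every type-graph, in which two $k$-sets are adjacent
when they interlace in one prescribed way. A scalar product can be
realized by many interlacings, and multiplying their separate colorings
gives only a power of the iterated logarithm. We avoid this loss with
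a random separating family, in the manner of Kleitman and Spencer
\cite{KS}. Their lower bound for $k$-independent families is also the model
for the conditioning that gives the factor $2^k$ in
Theorem~\ref{thm:zero}. For intersection theorems on sign vectors,
see Frankl and Kupavskii \cite{FK}.

\paragraph{Open problems.}
Our results do not cover positive products. For $t\ge1$ and $k$ large in
terms of $t$, does $\chi(\J(n,k,t))$ have order $n^{t+1}\log n$?
Does $\chi(\J(n,k,0))/(n\log n)$ converge for each $k\ge4$, and can the
factor of order $k$ between the bounds of Theorem~\ref{thm:zero} be removed?

\paragraph{Reading the paper.}
Section~\ref{sec:zero} proves Theorem~\ref{thm:zero} and is independent
of what follows it. Section~\ref{sec:overlap} constructs a coloring of
supports, which is used in Sections~\ref{sec:negative}
and~\ref{sec:real} to prove the other two theorems. We include proofs of
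the classical coloring and counting lemmas that we need.

\section{The orthogonality theorem}\label{sec:zero}

The lower bound has three parts. We replace color classes by sign
patterns, count monochromatic rectangles, and turn the rectangles into
vectors that no pattern covers.

\subsection{Patterns and the upper bound}
A \emph{pattern} is a pair $(x,\sigma)$ with $x\in[n]=\{1,\ldots,n\}$ and
$\sigma\in\{-1,1\}^n$. We call $x$ its \emph{center}. The pattern
\emph{covers} $v\in V(n,k)$ if
\[
 x\in\supp v\qquad\text{and}\qquad v_y=\sigma_y
 \quad\text{for every }y\in\supp v.
\]
Two vectors covered by one pattern share a coordinate and agree wherever
both are nonzero. Their product is therefore positive.

Put $M=\lceil2^k\ln(2n)\rceil$, and for each center choose $M$ patterns
with independent uniform signs. A given vector has $kM$ patterns centered
in its support, and each covers it with probability $2^{-k}$. The expected
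number of uncovered vectors is at most
\[
       (2n)^k(1-2^{-k})^{kM}<(2n)^k\exp(-kM2^{-k})\le1.
\]
So some choice covers all of $V(n,k)$. Coloring each vector by a pattern
that covers it proves the upper bound in Theorem~\ref{thm:zero}.

\subsection{Color classes lie near patterns}
An arbitrary coloring is close to one of this form. The first step below
is a weak form of the Hilton--Milner theorem \cite{HM}. We repeatedly use
the fact that at most $2^kn^{k-j}$ vectors of $V(n,k)$ have $j$ given
coordinates in their support.

\begin{lemma}[Two patterns for each class]\label{lem:patterns}
Let $k\ge3$, and let $\cF$ be independent in $\J(n,k,0)$. There are two
patterns that together cover all but at most $k^22^kn^{k-2}$ members
of $\cF$.
\end{lemma}

\begin{proof}
We may assume that $|\cF|>k^22^kn^{k-2}$.

\step{Step 1 (a common coordinate).}
Vectors with disjoint supports are orthogonal, so every member of $\cF$
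meets the support of one fixed member. Some coordinate $x$ of that support
is therefore used by more than $k2^kn^{k-2}$ members. Suppose that
$v\in\cF$ does not use $x$. Each member that uses $x$ must also use one of
the $k$ coordinates of $\supp v$, and there are at most $k2^kn^{k-2}$ such
vectors. This is a contradiction. Hence every member uses $x$.

\step{Step 2 (the signs).}
Fix $\varepsilon\in\{-1,1\}$ and let
$\cF_\varepsilon=\{v\in\cF:v_x=\varepsilon\}$. Set $\sigma_x=\varepsilon$.
For $y\ne x$, set $\sigma_y=1$ if some member of $\cF_\varepsilon$ has
entry $1$ at $y$, and fix one such member $v^{y}$. Otherwise set
$\sigma_y=-1$.

If $w\in\cF_\varepsilon$ is not covered by $(x,\sigma)$, then $w_y=-1$ and
$\sigma_y=1$ for some $y\ne x$. The coordinates $x$ and $y$ contribute
$1-1=0$ to $\ip{w}{v^y}$. This product is nonzero, so $w$ uses a third
coordinate of $\supp v^y$. For each $y$ there are at most $k2^kn^{k-3}$
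such vectors $w$. Summing over $y$ and over both values of $\varepsilon$
leaves at most $2k2^kn^{k-2}\le k^22^kn^{k-2}$ members uncovered.
\end{proof}

\subsection{A count of rectangles}
The next lemma is the standard Cauchy--Schwarz count of four-cycles,
in the spirit of \cite{KST}.

\begin{lemma}[Monochromatic rectangles]\label{lem:rectangles}
Let $A,B$ be nonempty finite sets, and color $A\times B$ with at most $K$
colors. Choose $a,a'\in A$ and $b,b'\in B$ independently and uniformly.
With probability at least $K^{-3}$, the pairs
$(a,b),(a,b'),(a',b),(a',b')$ all have the same color.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of a color class of density $p$.
The probability that all four pairs lie in this class is
\[
 \E_{a,a'}\bigl(\E_b f(a,b)f(a',b)\bigr)^2
 \ge\Bigl(\E_b\bigl(\E_a f(a,b)\bigr)^2\Bigr)^2\ge p^4.
\]
There are at most $K$ densities and they sum to one. By convexity, their
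fourth powers sum to at least $K^{-3}$.
\end{proof}

\subsection{Rectangles give uncovered vectors}

\begin{proposition}[Few patterns miss many vectors]\label{prop:uncovered}
For each $k\ge4$ there is $c_k>0$ such that, for all sufficiently large
$n$, every list of at most $2^kn\log n/(288k)$ patterns leaves at least
$c_kn^{k-1/2}$ vectors of $V(n,k)$ uncovered.
\end{proposition}

\begin{proof}
Put $m=k-4$ and $\mu=(\log n)/(18k)$, so that the list has at most
$2^m\mu n$ patterns. We look for uncovered vectors of the form
\begin{equation}\label{eq:test}
                    v=z+e_a-e_{a'}+e_b-e_{b'},
\end{equation}
where $z\in V(n,m)$ and $a,a',b,b'$ are distinct coordinates outside
$\supp z$. Here $e_y$ is a standard basis vector, and $V(n,0)=\{0\}$.

\step{Step 1 (fixing all but four entries).}
Call a pattern $(x,\sigma)$ of the list \emph{compatible} with $z$ if
$\sigma$ agrees with $z$ on $\supp z$. Choose $z\in V(n,m)$ uniformly.
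Whatever its support, a given pattern is compatible with probability
$2^{-m}$. The expected number of compatible patterns is therefore at most
$\mu n$. A given center lies in $\supp z$ with probability $m/n$, so the
expected number of compatible patterns centered in $\supp z$ is at most
$\mu m$. By Markov's inequality, at least one third of the vectors $z$
satisfy both of the following conditions:
\begin{enumerate}
\item[(i)] at most $3\mu n$ patterns are compatible with $z$;
\item[(ii)] at most $3\mu m$ of these are centered in $\supp z$.
\end{enumerate}
When $m=0$, both conditions hold automatically. Fix such a vector $z$.

\step{Step 2 (coloring pairs of light coordinates).}
Call a coordinate \emph{light} if it is the center of at most $6\mu$
compatible patterns. By (i), at least $n/2$ coordinates are light. For
large $n$ we can therefore choose disjoint sets $A,B$ of light coordinates
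outside $\supp z$, each of size $N=\lfloor n/5\rfloor$.

Color a pair $(a,b)\in A\times B$ by three strings of signs, each read in
the order of the list.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
String & Compatible patterns read & Sign recorded & Length\\
\midrule
first & those centered in $\supp z$ & $\sigma_a$ & $\lfloor3\mu m\rfloor$\\
second & those centered at $b$ & $\sigma_a$ & $\lfloor6\mu\rfloor$\\
third & those centered at $a$ & $\sigma_b$ & $\lfloor6\mu\rfloor$\\
\bottomrule
\end{tabular}
\end{center}
By (ii) and lightness, no string exceeds its stated length; pad shorter
ones with plus signs. The number of colors is at most
\[
                    2^{3\mu m+12\mu}=2^{3\mu k}=n^{1/6}.
\]
Lemma~\ref{lem:rectangles} now gives at least $N^4(n^{-1/2}-2/N)$
quadruples $(a,a',b,b')$ with $a\ne a'$ and $b\ne b'$ whose four pairs
have the same color.

\step{Step 3 (no center covers the vector).}
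Take one such quadruple, and suppose that a pattern $(x,\sigma)$ of the
list covers the vector \eqref{eq:test}. Then the pattern is compatible
with $z$, its center lies in $\supp v$, and
\begin{equation}\label{eq:separates}
          \sigma_a\ne\sigma_{a'},\qquad\sigma_b\ne\sigma_{b'}.
\end{equation}
If $x\in\supp z$, the first strings of $(a,b)$ and $(a',b)$ give
$\sigma_a=\sigma_{a'}$. If $x\in\{b,b'\}$, the second strings of $(a,x)$
and $(a',x)$ give the same equality. If $x\in\{a,a'\}$, the third strings
of $(x,b)$ and $(x,b')$ give $\sigma_b=\sigma_{b'}$. Every case contradicts
\eqref{eq:separates}, so $v$ is uncovered.

\step{Step 4 (counting).}
A vector has at most $k^4$ representations of the form \eqref{eq:test},
since the four chosen coordinates determine $z$. The number of uncovered
vectors is thus at least
\[
 \frac1{3k^4}\,2^m\binom nm N^4\Bigl(n^{-1/2}-\frac2N\Bigr)
 =\Omega\bigl(n^{k-1/2}\bigr).\qedhere
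\]
\end{proof}

\subsection{Finishing the orthogonality theorem}
Suppose that $\J(n,k,0)$ has a proper coloring with
$q\le2^kn\log n/(576k)$ colors. Apply Lemma~\ref{lem:patterns} to each
class. The resulting $2q$ patterns leave at most
\[
                  q\,k^22^kn^{k-2}=O\bigl(n^{k-1}\log n\bigr)
\]
vectors uncovered. Proposition~\ref{prop:uncovered} applies to this list
and gives at least $c_kn^{k-1/2}$ uncovered vectors. These bounds are
incompatible for large $n$, which proves Theorem~\ref{thm:zero}.

\paragraph{The small cases.}
For comparison, we recall why the order is linear when $k\le3$, as stated
in \cite{CK}. Every vector then has a coordinate in its support whose
removal leaves entries of one sign. Record that coordinate, its sign, and
the sign of the remaining entries, taking plus if none remain. Vectors
with the same record have positive product, so $4n$ colors suffice.
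Vectors with disjoint supports give a clique of size $\lfloor n/k\rfloor$.
The first vectors to escape this coloring have two entries of each sign,
as in \eqref{eq:test}.

\section{Overlap paths and shift graphs}\label{sec:overlap}

For negative products, what matters is whether a shared coordinate has
the same rank in the two supports. In this section we ignore signs and
construct a coloring of $k$-sets that limits the changes of rank within
each color class.

\subsection{Shift graphs}
The vertices of the shift graph $S_j(n)$ are the increasing $j$-tuples
from $[n]$. For every $i_1<\cdots<i_{j+1}$ it has an arc with \emph{tail}
$(i_1,\ldots,i_j)$ and \emph{head} $(i_2,\ldots,i_{j+1})$. Colorings refer
to the underlying undirected graph, so $\chi(S_1(n))=n$. The following
estimate is due to Erd\H os and Hajnal \cite{EH}; the proof is the
arc-coloring argument of \cite{HE}.

\begin{lemma}\label{lem:shift}
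For each fixed $j\ge1$, $\chi(S_j(n))=\Theta(\log^{(j-1)}n)$.
\end{lemma}

\begin{proof}
Write $\chi_j=\chi(S_j(n))$. By induction it suffices to show, for $n>j$,
that
\[
                 \log\chi_j\le\chi_{j+1}\le2\lceil\log\chi_j\rceil.
\]
The vertices of $S_{j+1}(n)$ are the arcs of $S_j(n)$, and two are adjacent
exactly when the head of one is the tail of the other.

Given a proper coloring of these arcs, assign to each vertex of $S_j(n)$
the set of colors on the arcs leaving it. The color of an arc belongs to
the set at its tail but not to the set at its head. Hence
$\chi_j\le2^{\chi_{j+1}}$.

Conversely, write the colors of $S_j(n)$ as binary words of length
$\lceil\log\chi_j\rceil$. Color an arc by the first place where the words
at its ends differ, together with the bit of its tail in that place.
Consecutive arcs that select the same place record opposite bits.
\end{proof}

\subsection{The overlap of two sets}
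Let $A=\{a_1<\cdots<a_k\}$ and $B=\{b_1<\cdots<b_k\}$ be subsets of $[n]$.
Their \emph{overlap digraph} $O(A,B)$ has vertex set $[k]$, with an arc
$i\to j$ whenever $a_i=b_j$ and $i\ne j$. For example, the overlap digraph
of $\{1,3,4,7\}$ and $\{3,4,6,7\}$ consists of the path $3\to2\to1$ and
the isolated vertex $4$.

\begin{lemma}[Monotone paths]\label{lem:paths}
Every component of $O(A,B)$ is a directed path, possibly a single vertex,
along which the vertices strictly increase or strictly decrease.
\end{lemma}

\begin{proof}
All indegrees and outdegrees are at most one. Suppose that $i\to j\to h$.
If $i<j$, then $b_j=a_i<a_j=b_h$, so $j<h$. In the same way $i>j$ implies
$j>h$. Thus every directed walk is monotone, and there is no cycle.
\end{proof}

\subsection{Excluding all long paths at once}
A path with $\ell$ arcs gives an edge of $S_{\ell+1}(n)$ between subtuples
of $A$ and $B$. There are $\binom k{\ell+1}$ places where it can occur.
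The next proposition excludes all of them with only a constant factor more
colors than are needed for one.

\begin{proposition}[Coloring supports]\label{prop:supports}
Fix $k,\ell\ge1$. The $k$-subsets of $[n]$ can be colored with
$O(\log^{(\ell)}n)$ colors so that, whenever $A$ and $B$ have the same
color, every component of $O(A,B)$ has fewer than $\ell$ arcs.
If $k\le\ell$, one color suffices.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:paths}, so let
$n\ge k>\ell$. By Lemma~\ref{lem:shift}, there is a proper coloring
$\kappa$ of $S_\ell(n)$ with colors in $[M]$, where
$2\le M=O(\log^{(\ell-1)}n)$. Let $P$ be the set of increasing tuples
$p=(p_0,\ldots,p_\ell)$ from $[k]$, and put $C=|P|$. For
$A=\{a_1<\cdots<a_k\}$ and $p\in P$, define
\[
 \alpha_p(A)=\kappa(a_{p_0},\ldots,a_{p_{\ell-1}}),\qquad
 \beta_p(A)=\kappa(a_{p_1},\ldots,a_{p_\ell}).
\]
These are the colors at the two ends of an arc, so they are different.

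\step{Step 1 (a short list of selectors).}
A \emph{selector} is a family $(U_p)_{p\in P}$ of subsets of $[M]$.
It \emph{accepts} $A$ if
\[
       \alpha_p(A)\in U_p\quad\text{and}\quad\beta_p(A)\notin U_p
       \qquad\text{for every }p\in P.
\]
A uniformly random selector accepts a given set with probability $4^{-C}$.
Acceptance depends only on the tuple
$(\alpha_p(A),\beta_p(A))_{p\in P}$, which takes at most $M^{2C}$ values.
Choose $R=\lceil2C4^C\ln M\rceil$ selectors independently. Since
\[
                        M^{2C}(1-4^{-C})^R<1,
\]
for some choice every $k$-set is accepted at least once. Color each set by
the first selector that accepts it. This uses at most
$R=O(\log^{(\ell)}n)$ colors.

\step{Step 2 (no long overlap path).}
Suppose that one selector accepts both $A$ and $B$, and that $O(A,B)$ has a
path with $\ell$ arcs. List its vertices as $p_0<\cdots<p_\ell$.
By Lemma~\ref{lem:paths}, the path visits them in this order or in the
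reverse order. In the first case $a_{p_{j-1}}=b_{p_j}$ for
$1\le j\le\ell$, and so $\alpha_p(A)=\beta_p(B)$. In the second case
$\alpha_p(B)=\beta_p(A)$. Either equality identifies an element of $U_p$
with an element outside $U_p$, a contradiction.
\end{proof}

\section{The negative-product theorem}\label{sec:negative}

We now prove Theorem~\ref{thm:negative}. Put $d=k-s$, so that
$\ell=\lceil s/d\rceil$. The same count underlies both bounds: a product
of $-s$ requires $s$ changes of rank, and these lie on at most $d$ paths.

\subsection{The upper bound}
The \emph{sign word} of a vector is the sequence of its $k$ nonzero
entries, read from left to right. Color each vector by its sign word and
by the color of its support in Proposition~\ref{prop:supports}.
This uses $O(\log^{(\ell)}n)$ colors.

Suppose that $v,w$ have the same sign word and that $\ip vw\le-s$.
At least $s$ shared coordinates contribute $-1$ to the product. Each of
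them has different ranks in the two supports, because equal ranks carry
equal signs. Thus $O(\supp v,\supp w)$ has at least $s$ arcs. By
Lemma~\ref{lem:paths} it is a union of disjoint paths on $k$ vertices, so
it has at most $k-s=d$ components. One of them has at least
$\lceil s/d\rceil=\ell$ arcs. The two supports therefore have different
colors, and the coloring is proper.

\subsection{The lower bound}
Since $s\le d\ell$, we can write $s=\ell_1+\cdots+\ell_d$ with integers
$0\le\ell_j\le\ell$. Put $N=\lfloor n/d\rfloor$, and identify $dN$ of the
coordinates with $[d]\times[N]$. Send a vertex $(i_0,\ldots,i_\ell)$ of
$S_{\ell+1}(N)$ to
\[
               \sum_{j=1}^d\ \sum_{h=0}^{\ell_j}(-1)^h\,e_{(j,i_h)}.
\]
This vector has $\sum_j(\ell_j+1)=s+d=k$ nonzero entries.

Consider the images of the adjacent tuples $(i_0,\ldots,i_\ell)$ and
$(i_1,\ldots,i_{\ell+1})$. In block $j$, their shared coordinates are
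$(j,i_h)$ for $1\le h\le\ell_j$. The entries there are $(-1)^h$ and
$(-1)^{h-1}$. Hence the block contributes $-\ell_j$, and the whole product
is exactly $-s$. The map is therefore a graph homomorphism, and
Lemma~\ref{lem:shift} gives
\[
 \chi\bigl(\J(n,k,-s)\bigr)\ge\chi\bigl(S_{\ell+1}(N)\bigr)
 =\Omega\bigl(\log^{(\ell)}n\bigr).
\]
This proves Theorem~\ref{thm:negative}.

\section{Sparse Borsuk graphs}\label{sec:real}

With real entries, an eigenvalue replaces the count of arcs. The adjacency
matrix of a path on $j$ vertices has least eigenvalue
$-2\cos\frac\pi{j+1}$. Thus, for all real $u_1,\ldots,u_j$,
\begin{equation}\label{eq:eigen}
 \sum_{h=1}^{j-1}u_hu_{h+1}\ \ge\
 -\cos\Bigl(\frac\pi{j+1}\Bigr)\sum_{h=1}^ju_h^2,
\end{equation}
with equality when $u_h=(-1)^h\sin\frac{h\pi}{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\eta=\gamma-\cos\frac\pi{\ell+1}$. This is positive: for $\ell\ge2$ by
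the choice of $\ell$, and for $\ell=1$ because $\gamma>0$. For each
$1\le m\le k$, partition the unit sphere of $\R^m$ into finitely many
parts of diameter less than $\eta$. The nonzero entries of a vertex, read
from left to right, form a point of one of these spheres. Color the vertex
by its support size $m$, by the part containing this point, and by the
color of its support in Proposition~\ref{prop:supports}, applied to
$m$-sets. The number of colors is $O(\log^{(\ell)}n)$, and it is bounded
when $k\le\ell$.

Let $v,w$ have the same color, and let $u_1,\ldots,u_m$ be the nonzero
entries of $v$. Let $w'$ have the support of $w$ and the entries
$u_1,\ldots,u_m$, so that $\|w-w'\|<\eta$. A shared coordinate with rank
$i$ in both supports contributes $u_i^2\ge0$ to $\ip v{w'}$. Every other
shared coordinate is an arc $i\to j$ of the overlap digraph and contributes
$u_iu_j$. The components of this digraph are paths on at most $\ell$
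vertices. Applying \eqref{eq:eigen} to each of them gives
$\ip v{w'}\ge-\cos\frac\pi{\ell+1}$. Consequently
\[
              \ip vw>-\cos\Bigl(\frac\pi{\ell+1}\Bigr)-\eta=-\gamma,
\]
and the coloring is proper.

For the lower bound, suppose that $k>\ell$. Let $u\in\R^{\ell+1}$ be a unit
vector attaining equality in \eqref{eq:eigen}, and send a vertex
$(i_1,\ldots,i_{\ell+1})$ of $S_{\ell+1}(n)$ to $\sum_hu_he_{i_h}$.
The images of adjacent tuples have product
$-\cos\frac\pi{\ell+2}\le-\gamma$. This is a homomorphism into
$B(n,k,\gamma)$, so Lemma~\ref{lem:shift} gives the matching lower bound.
\end{proof}

\end{document}
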